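\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}

\title{Fr\"oberg's conjecture beyond degree $2d$\\ and identifiability of sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the syzygies of $r<2^n$ general forms of large degree $d$ in $n+1$ variables up to degree $(2+\eps)d$, where $\eps>0$ depends only on $n$. All of them are Koszul syzygies, so Fr\"oberg's conjecture holds in this range. After bounding the number of syzygies by a specialization, we show that a small excess over the Koszul syzygies cannot occur. It follows that, for large $d$ and every subgeneric rank $r$, the sums of $r$ squares form a variety of the expected dimension, whose general member has a unique decomposition up to the orthogonal group. The results extend to $r<2^n$ sections on any normal projective variety of dimension $n$. As an application, we find how many hidden components of a symmetric moving average random field can be recovered from its autocovariance function.
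\end{abstract}

\section{Introduction}

Ideals generated by general forms are among the most basic objects of commutative algebra, yet their Hilbert functions are unknown in most cases. Let $f_1,\dots,f_r$ be general forms of degree $d$ in $S=\C[x_0,\dots,x_n]$. Fr\"oberg \cite{Fro} conjectured that the Hilbert series of $S/(f_1,\dots,f_r)$ is
\begin{equation}\label{froberg}
\frac{(1-z^d)^r}{(1-z)^{n+1}},
\end{equation}
truncated at its first non-positive coefficient. This is known for $r\le n+2$ by work of Stanley \cite{Sta}, for $n=1$ by \cite{Fro}, and for $n=2$ by Anick \cite{Ani}. Nenashev \cite{Nen} settled many cases with a large number of forms. For arbitrary $n$ and $r$, Hochster and Laksov \cite{HL} proved the conjecture in degree $d+1$. Recently, Boij, Dannetun and Lundqvist \cite{BDL} reached degree $d+2$ for $d>2$, and degree $2d-1$ when the number of variables is sufficiently large. The goal of this article is to pass degree $2d$, where the Koszul syzygies first appear, for a fixed number of variables and large $d$.

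Degree $2d$ is of particular interest because it governs the decompositions
\begin{equation}\label{sos}
F=f_1^2+\dots+f_r^2 .
\end{equation}
Fr\"oberg, Ottaviani and Shapiro \cite{FOS} showed that a general form of degree $2d$ is a sum of $2^n$ squares, and that fewer do not suffice for large $d$. For smaller $r$, the forms \eqref{sos} are expected to fill a variety of dimension $r\binom{d+n}{n}-\binom r2$, and one asks whether a general such $F$ determines $(f_1,\dots,f_r)$ up to the orthogonal group $\mathrm O(r)$. Ferguson, Ottaviani, Safey El Din and Turatti \cite{FOST} established the dimension for $r\le n$ and uniqueness for $r=2$. The work closest to ours is Ottaviani and Turatti \cite{OT}. They prove uniqueness for $r\le n+1$ outside a few small degrees, which covers the subgeneric ranks of ternary forms. Using Brambilla, Dumitrescu and Postinghel \cite{BDP}, they also obtain the dimension in a range which for large $d$ amounts to $r<2n$. To the best of our knowledge, no result for general $n$ covers more than linearly many of the $2^n-1$ subgeneric ranks when $d$ is large.

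We settle both questions for all subgeneric ranks in large degree. More precisely, let $n\ge2$ and
\begin{equation}\label{constants}
\eps=\frac{1}{8n^2\,22^n},\qquad d_0=24n^3\,22^n .
\end{equation}
For $d\ge d_0$ and $r<2^n$, we show that Fr\"oberg's conjecture holds in all degrees up to $(2+\eps)d$, and that a general sum of $r$ squares has a single $\mathrm O(r)$-orbit of decompositions. With other constants, the corresponding statements hold on every normal projective variety of dimension $n$. We make no claim for $d<d_0$ or about degrees above $(2+\eps)d$.

The proof has two parts. First, we specialize to powers of linear forms attached to the points $(1,\pm1,\dots,\pm1)$. This configuration comes from \cite{FOS}; see \'Evain \cite{Eva} for related results on fat points. The specialization does not give the exact number of syzygies, but with one point omitted it gives a good upper bound. Second, we turn this bound into an exact statement. Every coefficient $h$ of a syzygy of general forms satisfies $hS_d\subseteq(f_1,\dots,f_r)$. We show that, when there are few syzygies, this inclusion passes to some multiplier of much smaller degree, and that such a multiplier can be cancelled. This descent is the main new ingredient.

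Section~\ref{sec:prelim} introduces the class of rings that we work with. The upper bound is derived in Section~\ref{sec:bound}, and Section~\ref{sec:hilbert} contains the descent and the theorem on Hilbert functions. Sums of squares are treated in Section~\ref{sec:sos}. We close in Section~\ref{sec:ma} with an application to random fields.

Throughout, $n\ge2$ and $1\le r<2^n$ unless stated otherwise. We put $N_j=\dim S_j$ and $N_j'=N_j-N_{j-1}$, so that $N_j=\binom{j+n}{n}$ and $N'_j=\binom{j+n-1}{n-1}$ for $j\ge0$. Graded pieces of negative degree are zero. Tuples are column vectors, $a\cdot f=\sum_i a_if_i$, and $A^\top$ is the transpose of $A$. A property holds for \emph{general} $f$ if it holds on a non-empty Zariski open set.

\section{Preliminaries}\label{sec:prelim}

Our arguments use few properties of the polynomial ring, so we work in the following setting.

\begin{Assumption}\label{ass}
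$R=\bigoplus_{j\ge0}R_j$ is a finitely generated graded $\C$-algebra with $R_0=\C$. It is a normal domain of dimension $n+1$ and is integral over $\C[R_1]$.
\end{Assumption}

\begin{Example}
Assumption~\ref{ass} holds for $R=S$. More generally, it holds for $R=\bigoplus_j H^0(X,L^j)$ if $X$ is a normal projective variety of dimension $n$ and $L$ is an ample, globally generated line bundle.
\end{Example}

By Noether normalization, we may regard $S$ as a subring of $R$ with $x_0,\dots,x_n\in R_1$, in such a way that $R$ is a finite $S$-module. We write $m_j=\dim R_j$.

\begin{Lemma}\label{lem:ring}
Suppose that Assumption~\ref{ass} holds.
\begin{enumerate}
\item[(a)] There are integers $g\ge1$, $\beta\ge0$ and an injective $S$-linear map $R\to S^g$ which sends $R_j$ into $S_{j+\beta}^g$ for all $j$. For $R=S$ we take $g=1$ and $\beta=0$.
\item[(b)] Let $p\in S$ be irreducible and let $s\in S$ not be divisible by $p$. If $a\in R$ and $sa\in pR$, then $a\in pR$.
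\item[(c)] There is $\gamma>0$ with $m_j-m_{j-1}\le\gamma(j+1)^{n-1}$ for all $j\ge0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Choose a maximal $S$-linearly independent set of homogeneous elements $e_1,\dots,e_g\in R$, and a form $0\ne s\in S$ with $sR\subseteq\bigoplus_i Se_i$. Send $a$ to the coordinate vector of $sa$, with the $i$th coordinate multiplied by $x_0^{\deg e_i}$. Then $\beta=\deg s$.

(b) By going-down, a prime $\mathfrak q\subset R$ of height one contracts to a prime of height one in $S$. Hence it does not contain both $p$ and $s$. If $sa=pa'$, then $a/p=a'/s$ lies in $R_{\mathfrak q}$ for every such $\mathfrak q$, and thus in $R$ by normality.

(c) For large $j$, the number $m_j$ is a polynomial in $j$ of degree $n$.
\end{proof}

\begin{Definition}
Let $f\in R_d^r$ and let $J=(f_1,\dots,f_r)\subseteq R$. A \emph{syzygy with coefficients of degree $j$} is a tuple $a\in R_j^r$ with $a\cdot f=0$. Its degree is $d+j$. We denote the dimension of the space of these syzygies by $\sigma_j(f)$. A syzygy is a \emph{Koszul syzygy} if $a=Af$ for a skew-symmetric matrix $A$ with entries in $R_{j-d}$.
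\end{Definition}

Since $\sigma_j(f)$ is the dimension of the kernel of a matrix depending linearly on $f$, an upper bound for one tuple is also an upper bound for general $f$.

\section{Asymptotic bounds for the number of syzygies}\label{sec:bound}

For $\eta\in\{-1,1\}^n$ let $l_\eta=x_0+\eta_1x_1+\dots+\eta_nx_n$. The first assertion of the next result is a standard property of this configuration. The second one depends on the omission of a point.

\begin{Proposition}\label{prop:grid}
Let $R=S$, and let $f^0$ consist of $r$ of the forms $l_\eta^d$ with $\eta\ne(1,\dots,1)$. Then $\sigma_j(f^0)=0$ for $j\le d-n$, and
\begin{equation}\label{gridbound}
\sigma_{d+\kappa}(f^0)\le 4^{n-1}(\kappa+2n)^2\binom{d+\kappa+n-2}{n-2},\qquad \kappa\ge0 .
\end{equation}
\end{Proposition}

\begin{proof}
Removing forms cannot increase $\sigma_j$, so we assume $r=2^n-1$. Fix $j\ge0$ and put $t=d+j$.

We begin with the duality of Emsalem and Iarrobino \cite{EI}. Let $S$ act on $\C[z_0,\dots,z_n]$ by differentiation. The transpose of the map $S_j^r\to S_t$, $a\mapsto a\cdot f^0$, sends a form $G$ of degree $t$ to the tuple $(l_\eta(\partial)^dG)_\eta$. In coordinates for which $l_\eta(\partial)=\partial/\partial z_0$, one sees that $l_\eta(\partial)^dG=0$ if and only if $G$ vanishes to order at least $j+1$ at the point $(1,\eta)$. Hence the transpose has the same kernel as the map which sends $G$ to its $j$-jets at our $r$ points. Both targets have dimension $rN_j$. Therefore $\sigma_j(f^0)$ is the dimension of the cokernel of this jet map.

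Set $z_0=1$ and $y_i=z_i^2-1$. The polynomials of degree at most $t$ are exactly
\[
G=\sum_{I\subseteq\{1,\dots,n\}}z^IP_I(y),\qquad \deg P_I\le\frac{t-|I|}{2},
\]
where $z^I=\prod_{i\in I}z_i$. The $y_i$ are local coordinates at every point $\eta$, and there $z_i=\eta_i(1+y_i)^{1/2}$. Let $\cJ=\C[[y]]/(y)^{j+1}$ and $w_I=\prod_{i\in I}(1+y_i)^{-1/2}$. The jet of $G$ at $\eta$ is $\sum_I\eta^Iw_I^{-1}P_I\in\cJ$. The matrix $(\eta^I)$ is invertible and the $w_I$ are units, so
\[
(P_I)_I\longmapsto\Big(\sum_I\eta^Iw_I^{-1}P_I\Big)_\eta
\]
is an automorphism of $\cJ^{2^n}$. The tuples of jets which vanish at all points except $(1,\dots,1)$ correspond under it to the tuples $(uw_I)_I$ with $u\in\cJ$. Consequently,
\begin{equation}\label{coker}
\sigma_j(f^0)=\dim\ \cJ^{2^n}\big/\big(U+\{(uw_I)_I: u\in\cJ\}\big),
\end{equation}
where $U$ is the image in $\cJ^{2^n}$ of the tuples of polynomials with $\deg P_I\le(t-|I|)/2$. If $j\le d-n$, then $(t-|I|)/2\ge j$ for all $I$, so $U=\cJ^{2^n}$. This proves the first assertion.

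Now let $j=d+\kappa$, and put
\[
b=\lceil(\kappa+n)/2\rceil,\qquad c=2^n(b-1+n/2).
\]
Then $U$ contains all tuples of degree at most $j-b$, so only the homogeneous parts of degree $j-\alpha$ with $0\le\alpha<b$ matter in \eqref{coker}. Let $w_{I,k}$ be the homogeneous part of degree $k$ of $w_I$, with $w_{I,k}=0$ for $k<0$. If $u=\sum_{\mu=0}^cu_\mu$ with $u_\mu\in\C[y]_{j-\mu}$, then the part of degree $j-\alpha$ of $uw_I$ is $\sum_\mu w_{I,\mu-\alpha}u_\mu$. We are thus led to the polynomial matrix
\[
W=(w_{I,\mu-\alpha}),
\]
with $2^nb$ rows indexed by $(I,\alpha)$ and with columns indexed by $\mu=0,\dots,c$.

We claim that the rows of $W(\lambda)$ are independent if $\lambda\in\C^n$ has distinct non-zero coordinates. A dependence would give polynomials $p_I(\tau)$ of degree less than $b$, not all zero, such that $\sum_Ip_I(\tau)w_I(\tau\lambda)$ vanishes to order greater than $c$ at $\tau=0$. The same would then hold for
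\[
E(\tau)=\sum_Ip_I(\tau)\prod_{i\notin I}(1+\lambda_i\tau)^{1/2}.
\]
The square roots of the distinct primes $1+\lambda_i\tau$ generate an extension of $\C(\tau)$ of degree $2^n$, so $E\ne0$. Its norm is the product of the $2^n$ functions obtained by changing the signs of the square roots. It is a non-zero polynomial, and its growth at infinity shows that its degree is at most $c$. All factors are holomorphic at $0$, so $E$ vanishes to order at most $c$. This proves the claim.

Hence $W$ has $2^nb$ columns which form a matrix with non-zero determinant. They define an injective map from a sum of $2^nb$ spaces $\C[y]_{j-\mu}$ with $\mu\le c$ to $\bigoplus_{I,\alpha}\C[y]_{j-\alpha}$. The quotient in \eqref{coker} is a quotient of the cokernel of this map. As $\dim\C[y]_k=N_k'$, we obtain
\[
\sigma_j(f^0)\le 2^nb\,(N'_j-N'_{j-c})\le 2^nbc\binom{j+n-2}{n-2}.
\]
Finally, $2^nbc\le4^{n-1}(\kappa+n+1)(\kappa+2n-1)\le4^{n-1}(\kappa+2n)^2$.
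\end{proof}

\begin{Corollary}\label{cor:bound}
Suppose that Assumption~\ref{ass} holds, and put $e=d-n-\beta$. A general $f\in R_d^r$ satisfies $\sigma_j(f)=0$ for $j\le e$, and
\[
\sigma_{d+\kappa}(f)\le g\,4^{n-1}(\kappa+\beta+2n)^2\binom{d+\kappa+\beta+n-2}{n-2},\qquad 0\le\kappa\le d .
\]
\end{Corollary}

\begin{proof}
Regard $f^0$ as an element of $R_d^r$. By Lemma~\ref{lem:ring}(a), its syzygies in $R_j^r$ embed into $g$ copies of the space of its syzygies in $S_{j+\beta}^r$. Proposition~\ref{prop:grid} gives the bounds for $f^0$, and hence for general $f$.
\end{proof}

\section{Hilbert function of general forms}\label{sec:hilbert}

Assumption~\ref{ass} is in force throughout this section. Two integers enter the argument: we shall reach degree $2d+q$, and $\nu$ bounds the degree of the multipliers that we can cancel. We collect the required inequalities first.

\begin{Definition}
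A pair of integers $(q,\nu)$ is \emph{admissible} for $d$ if
\begin{gather}
3(n+\beta)\le q\le\nu,\qquad \nu+q\le e,\qquad 3\cdot8^n(q+\beta+1)\le d,\label{adm1}\\
(2^n-1)(m_\nu-m_{\nu-k})+N_k-1\le N_d-N_{d-k},\qquad k=1,\dots,\nu,\label{adm2}\\
8\cdot4^ng\,q\,d\,(d+4q)^{n-2}<(n-2)!\,N_{\nu-q}.\label{adm3}
\end{gather}
\end{Definition}

\begin{Lemma}\label{lem:adm}
There are $\eps,\delta,d_0>0$, depending only on $R$, such that $(\lfloor\eps d\rfloor,\lfloor\delta d\rfloor)$ is admissible for all $d\ge d_0$. For $R=S$ one may take $\delta=1/5$ and the values in \eqref{constants}.
\end{Lemma}

\begin{proof}
Put $q=\lfloor\eps d\rfloor$ and $\nu=\lfloor\delta d\rfloor$, with $\delta\le1/5$. By Lemma~\ref{lem:ring}(c) and $N_k-1\le k(\nu+1)^{n-1}$, the left side of \eqref{adm2} is at most $(2^n\gamma+1)k(\nu+1)^{n-1}$. The right side is at least $k(d/2)^{n-1}/(n-1)!$. So \eqref{adm2} holds if $\delta$ is small and $d\ge1/\delta$. For $\eps<\delta$, the left side of \eqref{adm3} is at most $2\cdot8^ng\eps d^n$, while
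\begin{equation}\label{lowerN}
N_{\nu-q}\ge(\nu-q+1)^n/n!\ge((\delta-\eps)d)^n/n! .
\end{equation}
Thus \eqref{adm3} and \eqref{adm1} hold if $\eps$ is small and $d$ is large.

Now let $R=S$, with the stated constants. Then $q\ge3n$ and $\eps<1/100$. Since $q+1\le2\eps d$ and $6\cdot8^n\eps\le1$, we get \eqref{adm1}. For $0\le i<\nu$, each of the $n-1$ factors in
\[
\frac{N'_{d-i}}{N'_{\nu-i}}=\prod_{l=1}^{n-1}\frac{d-i+l}{\nu-i+l}
\]
is at least $4$, because $d-4\nu\ge d/5\ge3n$. Summing over $i<k$ gives
\[
N_d-N_{d-k}\ge4^{n-1}(N_\nu-N_{\nu-k})\ge2^n(N_\nu-N_{\nu-k}).
\]
Together with $N_k-1\le N_\nu-N_{\nu-k}$, this yields \eqref{adm2}. Lastly, the left side of \eqref{adm3} divided by $(n-2)!$ is less than
\[
8n^2\eps\,\frac{(4.16\,d)^n}{n!}=\Big(\frac{4.16}{22}\Big)^n\frac{d^n}{n!}<\frac{(0.19\,d)^n}{n!},
\]
which is at most $N_{\nu-q}$ by \eqref{lowerN}.
\end{proof}

From now on $(q,\nu)$ is admissible for $d$. The next lemma allows us to cancel any multiplier of small degree. The multiplier may depend on $f$.

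\begin{Lemma}\label{lem:cancel}
A general $f\in R_d^r$ has the following properties.
\begin{enumerate}
\item[(a)] Let $p\in S$ be an irreducible form of degree at most $\nu$, and let $a\in R_j^r$ with $j\le\nu$. If $a\cdot f\in pR$, then $a\in pR^r$.
\item[(b)] Let $0\le\kappa\le\nu$, $h\in R_{d+\kappa}$ and $0\ne s\in S_{\nu-\kappa}$. If $sh\in J$, then $h\in J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We may assume $j=\nu$. Indeed, we can multiply $a$ by a power of a variable which is not divisible by $p$ and apply Lemma~\ref{lem:ring}(b). Fix $k=\deg p$. The irreducible forms $[p]$ fill an open subset of $\PP(S_k)$, and $\dim(R/pR)_\nu=m_\nu-m_{\nu-k}$. So the pairs $([p],[a])$ with $0\ne a\in(R/pR)_\nu^r$ form a variety of dimension
\[
N_k-1+r(m_\nu-m_{\nu-k})-1<N_d-N_{d-k},
\]
by \eqref{adm2}. Given such a pair, choose $i$ with $a_i\notin pR$. By Lemma~\ref{lem:ring}(b), the map $S_d\to R/pR$, $s\mapsto a_is$, has kernel $pS_{d-k}$. Hence the tuples $f$ with $a\cdot f\in pR$ form a linear subspace of $R_d^r$ of codimension at least $N_d-N_{d-k}$. The union of these subspaces has dimension less than $\dim R_d^r$, so a general $f$ avoids it.

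(b) Write $sh=a\cdot f$ with $a\in R_\nu^r$. If $p$ is an irreducible factor of $s$, then $a=pa'$ by (a), and therefore $(s/p)h=a'\cdot f$. In this way we remove all irreducible factors of $s$.
\end{proof}

To produce a multiplier of small degree, we fix $h\in R_{d+\kappa}$ and study the numbers
\[
\rho_j=N_j-\dim\{s\in S_j: sh\in J\},\qquad j\ge0 .
\]
They satisfy the following inequality, for which no genericity is needed.

\begin{Lemma}\label{lem:descent}
For $1\le k\le j$ we have
\begin{equation}\label{descent}
\rho_{j-k}\le2\rho_j+\sigma_{\kappa+j+k}(f).
\end{equation}
\end{Lemma}

\begin{proof}
The space $V=\{s\in S_{j-k}: x_0^ksh\in J,\ x_1^ksh\in J\}$ has codimension at most $2\rho_j$ in $S_{j-k}$. Choose linear maps $u,v:V\to R_{\kappa+j}^r$ with
\[
x_0^ksh=u(s)\cdot f,\qquad x_1^ksh=v(s)\cdot f .
\]
Then $x_1^ku(s)-x_0^kv(s)$ is a syzygy with coefficients of degree $\kappa+j+k$, and it depends linearly on $s$. It therefore vanishes on a subspace $V'\subseteq V$ of codimension at most $\sigma_{\kappa+j+k}(f)$. For $s\in V'$, repeated use of Lemma~\ref{lem:ring}(b) gives $u(s)=x_0^kw$ with $w\in R^r$. Hence $sh=w\cdot f\in J$.
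\end{proof}

We apply \eqref{descent} once to get into the range without syzygies. Inside that range, each further application doubles the distance travelled and at most doubles $\rho$.

\begin{Proposition}\label{prop:key}
A general $f\in R_d^r$ has the following property: if $0\le\kappa\le q$ and $h\in R_{d+\kappa}$ satisfies $hS_d\subseteq J$, then $h\in J$.
\end{Proposition}

\begin{proof}
Let $f$ satisfy the conclusions of Corollary~\ref{cor:bound} and Lemma~\ref{lem:cancel}. By hypothesis $\rho_d=0$. We use \eqref{descent} with $j=d$ and $k=n+\beta+\kappa+q$. Here $j-k=e-\kappa-q\ge0$ by \eqref{adm1}, and
\[
\rho_{e-\kappa-q}\le\sigma_{d+\kappa'}(f),\qquad \kappa'=2\kappa+q+n+\beta .
\]
Again by \eqref{adm1}, we have $\kappa'+\beta+2n\le4q\le d$. So Corollary~\ref{cor:bound} gives
\[
\rho_{e-\kappa-q}\le B:=\frac{4^{n+1}g\,q^2(d+4q)^{n-2}}{(n-2)!}.
\]

We show by induction on $i\ge0$ that
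\begin{equation}\label{doubling}
\rho_{e-\kappa-K}\le2^iB\qquad\text{whenever}\quad q\le K\le\min\{2^iq,\ e-\kappa\}.
\end{equation}
The case $i=0$ has just been proved. Let $2^iq<K\le\min\{2^{i+1}q,e-\kappa\}$, and use \eqref{descent} with $j=e-\kappa-2^iq$ and $k=K-2^iq$. Since $k\le2^iq$, we have $\kappa+j+k\le e$, so the syzygy term vanishes. Thus $\rho_{e-\kappa-K}\le2\rho_j\le2^{i+1}B$, which proves \eqref{doubling}.

Now take $K=e-\nu$, which lies between $q$ and $e-\kappa$. The least $i$ with $K\le2^iq$ satisfies $2^i\le2K/q\le2d/q$. By \eqref{doubling} and \eqref{adm3},
\[
\rho_{\nu-\kappa}\le\frac{2dB}{q}<N_{\nu-q}\le N_{\nu-\kappa}.
\]
Hence $sh\in J$ for some $0\ne s\in S_{\nu-\kappa}$, and Lemma~\ref{lem:cancel}(b) yields $h\in J$.
\end{proof}

We also need to know that the products $f_if_k$ satisfy no relation of small degree.

\begin{Lemma}\label{lem:quad}
Let $f\in R_d^r$ be general and $0\le\kappa\le q$. If $A$ is an $r\times r$ matrix over $R_\kappa$ with $f^\top Af=0$, then $A$ is skew-symmetric.
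\end{Lemma}

\begin{proof}
The assertion says that the map $(c_{ik})_{i\le k}\mapsto\sum_{i\le k}c_{ik}f_if_k$ is injective on tuples from $R_\kappa$. This is an open condition, so one example suffices. Put
\[
\alpha_i=(q+\beta+1)(i+2ri^2),\qquad f_i=x_0^{d-\alpha_i}x_1^{\alpha_i},
\]
where $\alpha_i\le d$ by \eqref{adm1}. The number $i+k+2r(i^2+k^2)$ determines $i+k$ by reduction modulo $2r$, and then determines the pair $\{i,k\}$. So the sums $\alpha_i+\alpha_k$ for different pairs differ by more than $q+\beta$. By Lemma~\ref{lem:ring}(a), we may assume that the $c_{ik}$ are forms in $S$ of degree $\kappa+\beta\le q+\beta$. The terms $c_{ik}f_if_k$ then involve disjoint sets of powers of $x_1$, and the claim follows.
\end{proof}

We can now prove our first main result.

\begin{Theorem}\label{thm:hilbert}
Suppose that Assumption~\ref{ass} holds, and let $\eps$ and $d_0$ be as in Lemma~\ref{lem:adm}. Let $d\ge d_0$ and $r<2^n$, and let $f\in R_d^r$ be general. Then every syzygy of $f$ of degree $t\le(2+\eps)d$ is a Koszul syzygy, and
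\begin{equation}\label{hf}
\dim(R/J)_t=m_t-r\,m_{t-d}+\binom r2m_{t-2d},\qquad t\le(2+\eps)d .
\end{equation}
In particular, for $R=S$ and the constants \eqref{constants}, Fr\"oberg's conjecture holds in all these degrees.
\end{Theorem}

\begin{proof}
Let $q=\lfloor\eps d\rfloor$ and $0\le\kappa\le q$, and let $a\in R_{d+\kappa}^r$ be a syzygy. Since $\sigma_{d+\kappa}$ is constant near a general $f$, the syzygies form a vector bundle there. Given $s\in R_d$ and an index $i$, let $f(\tau)$ arise from $f$ by replacing $f_i$ with $f_i+\tau s$. There is a holomorphic curve $a(\tau)$ with $a(0)=a$ and $a(\tau)\cdot f(\tau)=0$. Differentiating at $\tau=0$ gives
\[
a_is=-a'(0)\cdot f\in J .
\]
Thus $a_iR_d\subseteq J$, and $a_i\in J$ by Proposition~\ref{prop:key}. So $a=Af$ for a matrix $A$ over $R_\kappa$. Since $f^\top Af=0$, Lemma~\ref{lem:quad} shows that $A$ is skew-symmetric. Moreover, $A$ is determined by $a$, because $\kappa\le e$ and hence $\sigma_\kappa(f)=0$. We conclude that $\sigma_{d+\kappa}(f)=\binom r2m_\kappa$.

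If $a\in R_j^r$ is a syzygy with $j<d$, then $x_0^{d-j}a=Af$ with a constant matrix $A$, by the case $\kappa=0$. Lemma~\ref{lem:cancel}(a), applied with $p=x_0$ to the rows of $A$, gives $A=0$. So $\sigma_j(f)=0$ for $j<d$. Now \eqref{hf} follows from $\dim J_t=r\,m_{t-d}-\sigma_{t-d}(f)$.

For $R=S$, the right side of \eqref{hf} is the coefficient of $z^t$ in \eqref{froberg}, since $t<3d$. Truncation has no effect in this range, because a Hilbert function of a quotient of $S$ is non-negative and stays zero once it vanishes.
\end{proof}

\begin{Remark}
The factor $(\kappa+2n)^2$ in \eqref{gridbound} is what gives a range of length proportional to $d$. The bound $B$ has order $q^2d^{n-2}$, and the descent multiplies it by a factor of order $d/q$. The result has order $\eps d^n$, which is less than $N_{\nu-q}$ for small $\eps$. With all $2^n$ points, $B$ would have order $qd^{n-1}$, and nothing would be gained by decreasing $\eps$.
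\end{Remark}

\section{Identifiability of sums of squares}\label{sec:sos}

Let $\psi:R_d^r\to R_{2d}$ be given by $\psi(f)=f_1^2+\dots+f_r^2$, and let $\Sigma_r$ be the Zariski closure of its image. The map $\psi$ is constant on $\mathrm O(r)$-orbits. To show that a general fiber is a single orbit, we use the tangential contact locus of Chiantini and Ciliberto \cite{CC}, which was adapted to squares in \cite{OT}. Proposition~\ref{prop:key} computes this locus, so the argument is short.

\begin{Theorem}\label{thm:sos}
Suppose that Assumption~\ref{ass} holds, and let $d\ge d_0$ and $r<2^n$. Then
\[
\dim\Sigma_r=r\,m_d-\binom r2 .
\]
Furthermore, if $f\in R_d^r$ is general, then every $\tilde f\in R_d^r$ with $\psi(\tilde f)=\psi(f)$ has the form $\tilde f=Of$ with $O\in\mathrm O(r)$.
\end{Theorem}

\begin{proof}
The image of the differential of $\psi$ at $f$ is $J_{2d}$. For general $f$ it has dimension $r\,m_d-\binom r2$ by Theorem~\ref{thm:hilbert}. This is the dimension of $\Sigma_r$ by generic smoothness.

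For general $f$, the point $F=\psi(f)$ is a smooth point of $\Sigma_r$, with tangent space $J_{2d}$. Let $\tilde f$ be any tuple with $\psi(\tilde f)=F$. The differential of $\psi$ at $\tilde f$ maps into this tangent space, so $\tilde f_iR_d\subseteq J$ for every $i$. Proposition~\ref{prop:key} with $\kappa=0$ gives $\tilde f=Of$ for a constant matrix $O$. Then $f^\top(O^\top O-I)f=0$. By Lemma~\ref{lem:quad}, the symmetric matrix $O^\top O-I$ is skew-symmetric, and therefore zero.
\end{proof}

For the polynomial ring this covers every subgeneric rank.

\begin{Corollary}\label{cor:poly}
Let $n\ge2$ and $d\ge24n^3\,22^n$. For every $r$ such that a general form of degree $2d$ in $n+1$ variables is not a sum of $r$ squares, the variety $\Sigma_r$ has dimension $r\binom{d+n}{n}-\binom r2$, and its general member has exactly one $\mathrm O(r)$-orbit of decompositions.
\end{Corollary}

\begin{proof}
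By Theorem~4 in \cite{FOS}, a general form of degree $2d$ in $n+1$ variables is a sum of at most $2^n$ squares. Hence $r<2^n$, and Theorem~\ref{thm:sos} applies with the constants \eqref{constants}.
\end{proof}

\begin{Remark}
The bound $r<2^n$ cannot be improved for $R=S$. Indeed, $2^nN_d-N_{2d}$ tends to infinity with $d$. So for fixed $r\ge2^n$ and large $d$, the fibers of $\psi$ have dimension greater than $\binom r2$.
\end{Remark}

\section{Application to moving average random fields}\label{sec:ma}

Consider a superposition of $r$ hidden moving averages on $\Z^n$,
\begin{equation}\label{ma}
Y(t)=\sum_{i=1}^r\ \sum_{k\in\{-d,\dots,d\}^n}b_i(k)Z_i(t-k),\qquad t\in\Z^n .
\end{equation}
Here $Z_1,\dots,Z_r$ are mutually uncorrelated white noises with unit variance, and the real kernels are symmetric, that is, $b_i(-k)=b_i(k)$. An orthogonal transformation of $(b_1,\dots,b_r)$ leaves the autocovariance function of $Y$ unchanged. We call the kernels \emph{identifiable} if these are the only tuples in the model \eqref{ma} with the same autocovariance function. Identifiability for a single noise and kernels without symmetry was studied by Am\'endola and Pham \cite{AP}.

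\begin{Corollary}
Fix $n\ge2$ and $r\ge1$, and let $d$ be sufficiently large. If $r<2^n$, then Lebesgue almost all kernels in \eqref{ma} are identifiable. If $r\ge2^n$, then almost none are.
\end{Corollary}

\begin{proof}
Let $\tilde R_j$ be the space of Laurent polynomials in $z_1,\dots,z_n$ with exponents in $\{-j,\dots,j\}^n$. Let $R_j\subseteq\tilde R_j$ consist of those which are invariant under $z\mapsto(z_1^{-1},\dots,z_n^{-1})$. The ring $\tilde R=\bigoplus_j\tilde R_j$ is the section ring of $\mathcal O(2,\dots,2)$ on $(\PP^1)^n$. Its invariant ring $R=\bigoplus_jR_j$ is therefore a finitely generated normal domain of dimension $n+1$. The products $\prod_{i\in I}(z_i+z_i^{-1})\in R_1$, $I\subseteq\{1,\dots,n\}$, have no common zero as sections on $(\PP^1)^n$. So $R$ is integral over $\C[R_1]$, and Assumption~\ref{ass} holds.

Put $f_i=\sum_kb_i(k)z^k\in R_d$. The generating function of the autocovariances of $Y$ is
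\[
\sum_{i=1}^r f_i(z)f_i(z^{-1})=\psi(f).
\]
If $r<2^n$, Theorem~\ref{thm:sos} applies outside a proper algebraic subset, whose real points form a null set. The matrix $O$ is real, because $f$ and $\tilde f$ are real and the $f_i$ are linearly independent.

If $r\ge2^n$, then $m_j=((2j+1)^n+1)/2$ shows that $r\,m_d-m_{2d}>\binom r2$ for large $d$. Near almost every real $f$ the map $\psi$ has constant rank. Its real fiber through $f$ is then locally a manifold of dimension greater than $\binom r2$, so it is not contained in a single orbit.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} C. Am\'endola and V. S. Pham. Autocovariance varieties of moving average random fields. \emph{J. Symbolic Comput.}, 109:202--219, 2022.
\bibitem{Ani} D. Anick. Thin algebras of embedding dimension three. \emph{J. Algebra}, 100:235--259, 1986.
\bibitem{BDL} M. Boij, E. Dannetun, and S. Lundqvist. Independence of generic forms and the Fr\"oberg conjecture. arXiv:2605.03872, 2026.
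\bibitem{BDP} M. C. Brambilla, O. Dumitrescu, and E. Postinghel. On a notion of speciality of linear systems in $\PP^n$. \emph{Trans. Amer. Math. Soc.}, 367:5447--5473, 2015.
\bibitem{CC} L. Chiantini and C. Ciliberto. Weakly defective varieties. \emph{Trans. Amer. Math. Soc.}, 354:151--178, 2002.
\bibitem{EI} J. Emsalem and A. Iarrobino. Inverse system of a symbolic power, I. \emph{J. Algebra}, 174:1080--1090, 1995.
\bibitem{Eva} L. \'Evain. On the postulation of $s^d$ fat points in $\PP^d$. \emph{J. Algebra}, 285:516--530, 2005.
\bibitem{FOST} A. Ferguson, G. Ottaviani, M. Safey El Din, and E. Teixeira Turatti. On the degree of varieties of sum of squares. arXiv:2206.07473, 2022.
\bibitem{Fro} R. Fr\"oberg. An inequality for Hilbert series of graded algebras. \emph{Math. Scand.}, 56:117--144, 1985.
\bibitem{FOS} R. Fr\"oberg, G. Ottaviani, and B. Shapiro. On the Waring problem for polynomial rings. \emph{Proc. Natl. Acad. Sci. USA}, 109:5600--5602, 2012.
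\bibitem{HL} M. Hochster and D. Laksov. The linear syzygies of generic forms. \emph{Comm. Algebra}, 15:227--239, 1987.
\bibitem{Nen} G. Nenashev. A note on Fr\"oberg's conjecture for forms of equal degrees. \emph{C. R. Math. Acad. Sci. Paris}, 355:272--276, 2017.
\bibitem{OT} G. Ottaviani and E. Teixeira Turatti. Generalized identifiability of sums of squares. arXiv:2402.05189, 2024.
\bibitem{Sta} R. P. Stanley. Weyl groups, the hard Lefschetz theorem, and the Sperner property. \emph{SIAM J. Algebraic Discrete Methods}, 1:168--184, 1980.
\end{thebibliography}

\end{document}
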